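\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\NC}{\mathrm{NC}^{(s)}}
\DeclareMathOperator{\Krew}{Krew}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\begin{document}

\title{Equivariant Cohomology and the $q$-Kreweras Numbers}
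\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiner and Sommers used Springer theory to attach $q$-Kreweras numbers to a Weyl group, and conjectured that they exhibit cyclic sieving for the generalized noncrossing partitions of each parabolic type. They verified this in the classical types. We prove the conjecture for all Weyl groups by showing that each of these polynomials is, after a reversal and a shift, the Hilbert series of a filtration on the ring of functions on the set being counted. The main step identifies part of the equivariant cohomology of a Springer fiber with the logarithmic polyvector fields of a restricted arrangement. The resulting formula makes sense, and gives cyclic sieving, for every well-generated complex reflection group.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}\label{nc}
Let $W\subset GL(V)$ be an irreducible complex reflection group of rank $r$ which is well-generated, meaning generated by $r$ reflections. Let $d_1\le\cdots\le d_r=h$ be its degrees and $\ell$ its reflection length. Fix a Coxeter element $c$, that is, an element having an $\exp(2\pi\ii/h)$-eigenvector on no reflecting hyperplane. For $s\ge1$ put
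\[ \NC=\Big\{(a_0;a_1,\ldots,a_s)\in W^{s+1} \;\Big|\; a_0a_1\cdots a_s=c,\ \sum_j\ell(a_j)=r\Big\}. \]
The generator of $\Z/sh$ acts on this set by
\[ (a_0;a_1,\ldots,a_s)\mapsto(a_0';ca_sc^{-1},a_1,\ldots,a_{s-1}), \]
where $a_0'$ is the conjugate of $a_0$ that makes the product equal to $c$. A flat is an intersection of reflecting hyperplanes. For a flat $X$, let $\NC_X$ be the set of tuples whose fixed space $V^{a_0}$ lies in the $W$-orbit of $X$.
\end{defn}

The partial products $w_j=a_0\cdots a_{j-1}$ identify $\NC$ with the multichains $w_1\le\cdots\le w_s$ of noncrossing partitions, and the action is Armstrong's \cite{Ar}. The fixed points of this action are counted by values of the $q$-Fuss--Catalan number at roots of unity \cite{BR,KM}. Bessis and Reiner asked for polynomials that do the same for each $\NC_X$ separately \cite[\S6]{BR}.

Suppose that $W$ is the Weyl group of a simple adjoint group $G$ over $\C$. For a nilpotent $e\in\Lie G$, let $Z(e)$ be its centralizer, $A(e)$ the component group of $Z(e)$, and $\B_e$ the Springer fiber. The group $W\times A(e)$ acts on\footnote{Cohomology has complex coefficients, and $W$ acts trivially on $H^0$. The paper \cite{RS} works in good positive characteristic, which gives the same graded representations.} $H^*(\B_e)$. For an irreducible representation $\phi$ of $A(e)$, put
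\[ Q_{e,\phi}(w)=\sum_j q^j\tr\big(w,\Hom_{A(e)}(\phi,H^{2j}(\B_e))\big). \]
As $e$ runs over orbit representatives, the nonzero $Q_{e,\phi}$ form a basis of the class functions on $W$ over $\C(q)$. Following \cite{So,RS}, define $f_{e,\phi}$ by
\begin{equation}\label{deff}
\frac{\det(1-q^mw)}{\det(1-qw)}=\sum_{e,\phi}f_{e,\phi}(m;q)\,Q_{e,\phi}(w).
\end{equation}
These are polynomials when $m$ is very good in the sense of \cite{RS}, and in particular when $m=sh+1$. A flat $X$ determines a Levi subalgebra, its centralizer. Let $\mathcal O_X$ be the orbit of a regular nilpotent element of that subalgebra. The \textbf{$q$-Kreweras number} of $X$ is $\Krew(X,m;q)=f_{e,1}(m;q)$ for $e\in\mathcal O_X$.

\begin{conj}\label{conj}\cite[Conj 1.4]{RS}
Let $m=sh+1$, and let $\zeta$ be a root of unity whose order $d$ divides $sh$. Then $\Krew(X,m;\zeta)$ is the number of elements of $\NC_X$ fixed by an element of order $d$ in $\Z/sh$.
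\end{conj}

Reiner and Sommers prove this in types $A$, $B$, $C$ and $D$ by computing both sides \cite[Thm 1.7]{RS}. The case $d=1$ was studied earlier in \cite{AR,Rh}. As far as we know, the conjecture has remained open in the exceptional types. The computations in the classical types also leave unexplained why coefficients of Green functions should count noncrossing partitions.

Our approach comes from Moseley's treatment of the Varchenko--Gelfand filtration \cite{Mo}. He places a graded ring and a ring of functions on a finite set in one free module over the equivariant cohomology of a point, and compares its fibers as representations of a finite group. We use this idea twice, once for a Springer fiber and once for $\NC_X$. The two families meet in the following object.

\begin{defn}\label{K}
Let $X$ be a flat, $W_X$ its pointwise stabilizer, and $C=N_W(X)/W_X$. Let $S=\C[X]$, with homogeneous maximal ideal $\m$. The flats of codimension one in $X$ form an arrangement, whose complement we call $X^\circ$. Let $D$ be the $S$-module of polynomial vector fields on $X$ tangent to this arrangement, graded by the degree of the coefficients. Write $U=D/\m D=\bigoplus_jU_j$, and put
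\[ \chi_m(\gamma;t)=\frac{\prod_j\det(1-t^{m-j}\gamma\mid U_j)}{\det(1-t\gamma\mid X)},\qquad K_X(m;t)=\frac1{|C|}\sum_{\gamma\in C}\chi_m(\gamma;t). \]
\end{defn}

\begin{thm}\label{main}
Let $W$ be an irreducible Weyl group, $X$ a flat, and $e\in\mathcal O_X$.
\begin{itemize}
\item[(a)] For every very good $m$,
\[ \Krew(X,m;q)=q^{mr-\dim Z(e)}\,K_X(m;q^{-1}). \]
\item[(b)] The ring of functions on $\NC_X$ has a $\Z/sh$-stable filtration whose associated graded algebra has Hilbert series $K_X(sh+1;t)$.
\item[(c)] Conjecture \ref{conj} holds for $W$.
\end{itemize}
\end{thm}

\begin{rem}
Parts (a) and (b) interpret every coefficient of the $q$-Kreweras number, and not only its values at roots of unity. The proofs use no case analysis beyond what is contained in the results we cite.
\end{rem}

Definition \ref{K} makes no reference to a Lie algebra. This lets us answer the question of Bessis and Reiner for noncrystallographic and complex groups as well.

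\begin{thm}\label{complex}
Theorem \ref{main}(b) holds for every irreducible well-generated group. If $\zeta$ has order $d$ dividing $sh$, then $K_X(sh+1;\zeta)$ is the number of elements of $\NC_X$ fixed by an element of order $d$ in $\Z/sh$.
\end{thm}

\section{Equivariant Cohomology}

Let $T$ be a complex torus with Lie algebra $X$. After halving degrees, $H_T^*(pt)=S=\C[X]$. We need the following standard consequence of equivariant formality and localization.

\begin{prop}\label{formal}\cite{GKM}
Let $\mathcal Y$ be a projective $T$-variety with no odd cohomology and finitely many fixed points. Then $H_T^*(\mathcal Y)$ is a free $S$-module, and $H_T^*(\mathcal Y)/\m H_T^*(\mathcal Y)=H^*(\mathcal Y)$. The restriction map $H_T^*(\mathcal Y)\to\prod_{\mathcal Y^T}S$ is injective.
\end{prop}

\begin{example}
For the circle rotating $\mathbb P^1$ we get $\C[x,v]/\langle v^2-x^2\rangle$, where $v$ restricts to $x$ and $-x$ at the two poles. The Weyl group of $PGL_2$ negates $v$. Its anti-invariants form the module $Sv$, whose restriction to the first pole is $Sx$. These are the coefficients of the vector fields on the line that vanish at the origin. Theorem \ref{poly} generalizes this observation.
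\end{example}

The next lemma is the algebraic content of the passage from equivariant cohomology to filtrations in \cite[\S2]{Mo}.

\begin{lemma}\label{rees}
Let $R$ be a graded algebra which is free of finite rank over $\C[u]$, with $\deg u=1$. Let $P^j$ be the image of $R_j$ in $R/\langle u-1\rangle$. Then the $P^j$ form an increasing filtration with associated graded algebra $R/\langle u\rangle$.
\end{lemma}

\begin{proof}
A homogeneous basis shows that $R_j\to P^j$ is bijective. It carries $uR_{j-1}$ onto $P^{j-1}$ and is compatible with products.
\end{proof}

\section{Springer Fibers}

In this section $W$ is a Weyl group and $V$ is a Cartan subalgebra of $\Lie G$. Fix a flat $X$ of dimension $k$. Let $L$ be its centralizer in $G$, let $e\in\Lie L$ be regular nilpotent, and write $Z=Z(e)$. Since $G$ is adjoint, the center $T$ of $L$ is a torus. It has Lie algebra $X$ and acts on $\B_e$. Let $N$ be the normalizer of $T$ in $Z$.

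\begin{lemma}\label{groups}
The torus $T$ is maximal in $Z$, and $N/Z_L(e)=C$. There is an exact sequence
\[ 1\to W(Z^\circ)\to C\to A(e)\to1, \]
where $W(Z^\circ)$ is the Weyl group of the identity component of $Z$.
\end{lemma}

\begin{proof}
The centralizer of $T$ in $Z$ is $Z_L(e)$. As $e$ is regular in $\Lie L$, this is the product of $T$ and a connected unipotent group. So it is connected and $T$ is maximal. The regular nilpotent elements of $\Lie L$ form a single $L$-orbit, so $N\to N_G(L)/L=C$ is onto, with kernel $Z_L(e)$. Conjugacy of maximal tori gives $Z=Z^\circ N$, and the sequence follows.
\end{proof}

We use two facts about Springer fibers. First, they are connected and have no odd cohomology \cite{DLP}. Second, the Springer action lifts to an $S$-linear action of $W$ on $H_T^*(\B_e)$, and restriction from the flag variety $\B$,
\begin{equation}\label{borel}
S\otimes_{\C[V]^W}\C[V]=H_T^*(\B)\longrightarrow H_T^*(\B_e),
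\end{equation}
is equivariant when $W$ acts on the second factor. This holds because the action comes from automorphisms of the $G$-equivariant Grothendieck--Springer sheaf; see \cite{GM,KP}.

A Borel subalgebra $\mathfrak b$ containing $X$ gives a linear map $X\to\mathfrak b/[\mathfrak b,\mathfrak b]=V$, which has the form $x\mapsto wx$. This indexes the components of $\B^T$ by $W/W_X$. Each component is a flag variety of $L$, so it contains exactly one point $p_w$ of $\B_e$. By Proposition \ref{formal}, a class $\alpha\in H_T^*(\B_e)$ is determined by its restrictions $\alpha_w\in S$ to these points. The image of $f\otimes g$ under \eqref{borel} has $\alpha_w(x)=f(x)g(wx)$.

\begin{lemma}\label{actions}
Let $y\in W$, and let $n\in N$ have image $\gamma\in C$. Then
\[ (y\alpha)_w=\alpha_{y^{-1}w}\quad\text{and}\quad(n\alpha)_w(x)=\alpha_{w\gamma}(\gamma^{-1}x). \]
If $Y\subset X$ is a flat and $w\in W_Y$, then $\alpha_w$ and $\alpha_1$ agree on $Y$.
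\end{lemma}

\begin{proof}
The group $N$ acts on $H_T^*(\B)$ through the factor $S$, since the other factor is generated by Chern classes of $G$-equivariant line bundles. So both formulas hold on the image of \eqref{borel}. For generic $x$ the points $wx$, $w\in W/W_X$, are distinct. Hence this image has full rank in $\prod S$, and every class has a nonzero $S$-multiple in it. The formulas follow, because $H_T^*(\B_e)$ is torsion-free.

Let $T'\subset T$ be the subtorus with Lie algebra $Y$. The components of $\B^{T'}$ are indexed by $W/W_Y$, and each meets $\B_e$ in a copy of the Springer fiber of $e$ for the centralizer of $Y$. Thus $p_w$ and $p_1$ lie in a connected subvariety on which $T'$ acts trivially. A $T'$-equivariant class has the same restriction to any two points of such a subvariety.
\end{proof}

\begin{thm}\label{poly}
The module $D$ is free. For each $i$, restriction to $p_1$ gives an isomorphism of graded $S$-modules
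\[ \big(\wedge^iV\otimes H_T^*(\B_e)\big)^W\cong\wedge^i_SD \]
which is compatible with the actions of $C$.
\end{thm}

\begin{proof}
Call the left side $\M^i$. It is a graded summand of a free module, so it is free. By Lemma \ref{actions}, an element $\alpha\in\M^i$ satisfies $\alpha_w=w\alpha_1$. It is therefore determined by $\alpha_1$, which is a polynomial map from $X$ to $(\wedge^iV)^{W_X}$. The fixed space on $\wedge^iV$ of a reflection in a hyperplane $H$ is $\wedge^iH$, so $(\wedge^iV)^{W_Y}=\wedge^iY$ for every flat $Y$. Thus $\alpha_1$ is a polyvector field on $X$. The formula $(n\alpha)_1(x)=\gamma\alpha_1(\gamma^{-1}x)$ shows that $\alpha\mapsto\alpha_1$ is $C$-equivariant.

Let $D^i$ be the module of polynomial maps $X\to\wedge^iX$ that carry each flat $Y$ of codimension one in $X$ into $\wedge^iY$. Note that $D^1=D$. The last part of Lemma \ref{actions} gives $\M^i\subset D^i$. On the other hand, \eqref{borel} shows that $\M^1$ contains the restriction to $X$ of every $W$-invariant vector field on $V$. Taking products, $\M^i$ contains all $i$-fold wedges of such restrictions.

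We claim that these wedges generate $D^i$ near any point $y\in X$ lying on at most one hyperplane of the arrangement. Any $W_y$-invariant vector field on $V$ agrees to first order at $y$ with a $W$-invariant one. To see this, multiply it by a $W_y$-invariant polynomial whose first-order jet is $1$ at $y$ and $0$ at the other points of $Wy$, and sum over $W/W_y$. If $y\in X^\circ$, we apply this to constant fields forming a basis of $X$, and the claim follows.

Suppose instead that $y$ lies on exactly one hyperplane $Y$, so that $W_y=W_Y$. Choose linear coordinates on $X$ with $Y=\{x_k=0\}$ and $\partial_k\perp Y$. Near $y$, the module $D^i$ is free on the $i$-fold wedges of $\partial_1,\ldots,\partial_{k-1},x_k\partial_k$. These $k$ fields are restrictions of $W_Y$-invariant fields on $V$, the last being the orthogonal projection onto $Y^\perp$. Replace them by $W$-invariant fields with the same first-order jets at $y$. The new fields restrict to elements of $D$, and their determinant on $X$ vanishes to order exactly one at $y$. So they differ from the old fields by a matrix that is invertible at $y$, which proves the claim.

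Now expand an element of $D^i$ in a basis of $\M^i$. The coefficients are rational functions that are regular outside a set of codimension two, so they are polynomials. Hence $\M^i=D^i$, and in particular $D$ is free. The same argument applied to the free submodule $\wedge^i_SD\subset D^i$ shows that $\wedge^i_SD=D^i$.
\end{proof}

Reducing modulo $\m$ gives the statement that we will use.

\begin{cor}\label{ext}
As graded representations of $C$,
\[ \big(\wedge^iV\otimes H^*(\B_e)\big)^W\cong\wedge^iU, \]
where $C$ acts on the left side through $A(e)$.
\end{cor}

\begin{rem}
The freeness of $D$ is known \cite{Br,Dg}. The graded dimensions in Corollary \ref{ext} were conjectured by Lehrer and Shoji \cite{LS} and established by Sommers \cite{So}. What we need in addition is the action of $C$. Localization on $\B_e$ was used in \cite{Ca,GM,KP}, mainly in the case where \eqref{borel} is surjective. We do not assume surjectivity.
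\end{rem}

\section{Noncrossing Partitions}

In this section $W$ is any irreducible well-generated group, and $m=sh+1$. We realize $\NC_X$ using the zeros of a vector field of degree $m$. The idea of such a realization is due to Armstrong, Reiner and Rhoades \cite{ARR,Rh}, and Gordon and Ripoll rephrased it in the framework of Bessis (see \cite{Do2}). Douvropoulos proposed approaching Kreweras numbers by restricting that framework to a flat \cite{Do1}. We include a proof of the statement we need.

Let $\pi=(\pi_1,\ldots,\pi_r):V\to B=\C^r$ be given by basic invariants, and let $\epsilon=(0,\ldots,0,1)\in B$. Scalars act on $B$ with weights $d_1,\ldots,d_r$. By \cite[Thm 2.4]{Be}, the invariant vector fields on $V$ have a homogeneous $\C[B]$-basis $\xi_1,\ldots,\xi_r$ with $\deg\xi_j=h-d_j+1$. Moreover, the determinant $\Delta$ of $M=(\xi_j(\pi_i))$ is a reduced equation of the discriminant, and is monic of degree $r$ in the last coordinate $b_r$.

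The entries of $M$ have weight less than $2h$, so $M=M_0+b_rM_1$ with $M_0$ and $M_1$ independent of $b_r$. Then $\det M_1=1$, and after a homogeneous change of basis $M_1$ is the identity. Thus
\begin{equation}\label{shift}
M(b+z\epsilon)=M(b)+z.
\end{equation}
Linear invariant fields are multiples of the Euler field $E$. Hence $d_{r-1}<h$ and $\xi_r=E/h$.

Let $\Lambda:B\to\Sym^r\C$ send $b$ to the multiset of eigenvalues of $M(b)$, which are the roots of $\Delta(b-z\epsilon)$. This is the Lyashko--Looijenga map, with the center of mass retained. It satisfies $\Lambda(\lambda b)=\lambda^h\Lambda(b)$, and it is a finite morphism (\cite[Thm 5.3]{Be}, with the proof repaired in \cite{Do1}).

For a polynomial $p$ with $p(0)=0$, the vector $p(M)\epsilon$ is a polynomial combination of the columns of $M$. It is therefore the image under $d\pi$ of an invariant vector field $\theta_p$. For real groups, these fields are combinations of powers of the Euler field in the Frobenius structure of Saito and Dubrovin \cite{Du}. Let $\eta_p$ be the vector field on $\Sym^r\C$ induced by $\sum_ip(z_i)\,\partial/\partial z_i$.

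\begin{lemma}\label{related}
The map $\Lambda\circ\pi$ carries $\theta_p$ to $\eta_p$.
\end{lemma}

\begin{proof}
It suffices to work on the dense open set where the eigenvalues are distinct, so that they are local holomorphic functions $z_i$ on $B$. By \eqref{shift}, $dz_i(\epsilon)=1$, and $dz_i$ is invariant under translation along $\epsilon$. The columns of $M$ are tangent to the discriminant, so $dz_i\circ M=0$ wherever $z_i=0$. Applying this at the point $b-z_i(b)\epsilon$ gives $dz_i\circ M=z_i\,dz_i$ at $b$. Hence $dz_i(p(M)\epsilon)=p(z_i)$.
\end{proof}

Call a zero of a vector field nondegenerate if its linearization is invertible.

\begin{lemma}\label{finite}
Let $g$ be a finite morphism of smooth varieties carrying a vector field $\theta$ to a vector field $\eta$. Then $\theta$ vanishes at $x$ if and only if $\eta$ vanishes at $g(x)$. If the zero of $\eta$ is nondegenerate, so is the zero of $\theta$.
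\end{lemma}

\begin{proof}
If $\theta$ vanishes at $x$, then $\eta$ vanishes at $g(x)$. Conversely, if $\eta$ vanishes at $g(x)$, then the integral curve through $x$ stays in a finite fiber and is constant.

Suppose that the zero of $\eta$ is nondegenerate and the zero of $\theta$ is not. For $n\ge2$, the field $\theta$ is a derivation of the finite-dimensional algebra $\mathcal O_x/\m_x^n$. Choose local coordinates $x_1,\ldots,x_k$ in this algebra that are generalized eigenvectors, with $x_1$ having eigenvalue zero. Monomials are generalized eigenvectors and their eigenvalues add. So every generalized eigenvector with nonzero eigenvalue lies in $\langle x_2,\ldots,x_k\rangle$. The maximal ideal of $\mathcal O_{g(x)}/\m_{g(x)}^n$ is generated by generalized eigenvectors of $\eta$ with nonzero eigenvalues, so it pulls back into $\langle x_2,\ldots,x_k\rangle$. The local ring of the fiber of $g$ therefore surjects onto $\C[x_1]/\langle x_1^n\rangle$. Since $n$ is arbitrary, this contradicts finiteness.
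\end{proof}

Let $\Sigma\subset B$ be the finite set of points $b$ such that every element of $\Lambda(b)$ is a root of $z^{s+1}-z$. Invariant vector fields are tangent to every flat, so we may define $\vartheta\in D$ as the restriction of $h\theta_{z^{s+1}}$ to $X$. It is $C$-invariant and homogeneous of degree $m$.

\begin{prop}\label{zeros}
The field $\vartheta$ vanishes only at the origin. The zeros of $\vartheta-E$ on $X$ are the points of $X\cap\pi^{-1}(\Sigma)$, and they are all nondegenerate.
\end{prop}

\begin{proof}
The field $\eta_p$ sends $\sum z_i^n$ to $n\sum z_i^{n-1}p(z_i)$. By the Vandermonde determinant, it vanishes exactly at the multisets of roots of $p$. Suppose that $p$ has simple roots, and consider such a multiset. For each root $a$, occurring $n_a$ times, take the sums $\sum(z_i-a)^n$ over the $z_i$ near $a$, for $1\le n\le n_a$. Together these are local coordinates, and the sums with $n>n_a$ vanish to second order. In these coordinates the linearization of $\eta_p$ is triangular, with diagonal entries $np'(a)\ne0$.

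Now apply Lemmas \ref{related} and \ref{finite} to $\Lambda\circ\pi|_X$, first with $p=z^{s+1}$ and then with $p=z^{s+1}-z$. In the first case, the fiber over the zero multiset is finite and stable under scaling, so it is the origin. In the second case, $h\theta_p$ restricts to $\vartheta-E$.
\end{proof}

We next label the points of $\Sigma$. Let $v_0$ be the eigenvector of $c$ from Definition \ref{nc}. Only $\pi_r$ can be nonzero on $v_0$, so we may scale it to have $\pi(v_0)=-\epsilon$. The set of pairs $(b,\tau)\in B\times\C$ for which $|\exp\tau|$ exceeds the spectral radius of $M(b)$ is contractible. On this set there is a unique continuous $V$-valued function with
\[ \pi(v(b,\tau))=b-\exp(\tau)\,\epsilon\quad\text{and}\quad v(0,\tau)=\exp(\tau/h)\,v_0. \]
Uniqueness of lifts gives
\begin{equation}\label{lift}
v(b,\tau+2\pi\ii)=c\,v(b,\tau),\qquad v(\exp(\kappa)b,\tau+h\kappa)=\exp(\kappa)\,v(b,\tau).
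\end{equation}
Suppose that $\Lambda(b)$ lies in the closed unit disc. Pulling $\pi$ back along $z\mapsto b-z\epsilon$ gives a $W$-cover of $\C\setminus\Lambda(b)$. With $v(b,\log2)$ as the base point above $z=2$, it has a monodromy homomorphism $\rho_b$ to $W$. By \eqref{lift}, the counterclockwise circle $\delta$ of radius $2$ has monodromy $c$.

\begin{prop}\label{bessis}\cite[Thm 7.20]{Be}
Fix a multiset $\sigma$ in the closed unit disc. Let $\lambda_1,\ldots,\lambda_l$ be a standard system of counterclockwise loops based at $2$, one around each distinct point of $\sigma$, with product $\delta$. Let $n_j$ be the multiplicity of the $j$th point. Then $b\mapsto(\rho_b(\lambda_1),\ldots,\rho_b(\lambda_l))$ is a bijection from $\Lambda^{-1}(\sigma)$ to the set of factorizations of $c$ whose $j$th factor has length $n_j$ for all $j$.
\end{prop}

Bessis states this for one particular system of loops. Any other system differs from it by Hurwitz moves, which act bijectively on factorizations.

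\begin{prop}\label{labels}
Let $F=X^\circ\cap\pi^{-1}(\Sigma)$. There is a bijection $F/C\to\NC_X$ under which multiplication by $\exp(-2\pi\ii/sh)$ becomes the generator of $\Z/sh$.
\end{prop}

\begin{proof}
For $j\in\Z$, let $\lambda_j$ be the loop that follows the circle $|z|=2$ clockwise through the angle $2\pi j/s$, moves radially inward, circles $\exp(-2\pi\ii j/s)$ counterclockwise, and returns the same way. Let $\lambda_*$ be the similar loop that turns inward at the angle $\pi/s$ and circles $0$. Then $\lambda_*,\lambda_1,\ldots,\lambda_s$ is a standard system with product $\delta$, and $\lambda_0=\delta\lambda_s\delta^{-1}$. Applying Proposition \ref{bessis} to each multiset of roots of $z^{s+1}-z$, we find that
\[ b\mapsto(a_0;a_1,\ldots,a_s)=\big(\rho_b(\lambda_*);\rho_b(\lambda_1),\ldots,\rho_b(\lambda_s)\big) \]
is a bijection $\Sigma\to\NC$.

Let $b'=\exp(-2\pi\ii/sh)\,b$. Multiplication by this scalar maps the cover for $b$ to the cover for $b'$, and lies over the clockwise rotation of $\C$ through $2\pi/s$. By \eqref{lift}, it takes the base point to $v(b',\log2-2\pi\ii/s)$. Hence $\rho_{b'}(\lambda_{j+1})=\rho_b(\lambda_j)$ for all $j$. Since $\rho_b(\lambda_0)=ca_sc^{-1}$, this is the action of Definition \ref{nc}.

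It remains to match the flats. Lift the tail of $\lambda_*$ all the way to $z=0$, and let $x\in\pi^{-1}(b)$ be its endpoint. Small loops around $0$ lift to paths near $x$, so $a_0$ fixes $x$. By Steinberg's theorem, the smallest flat $X'$ containing $x$ is $V^{W_x}$, so $X'\subset V^{a_0}$. Invariant vector fields take values in $X'$ at $x$, and $0$ is an eigenvalue of $M(b)$ of multiplicity $\ell(a_0)$. Therefore
\[ \dim X'\ge\rank M(b)\ge r-\ell(a_0). \]
The codimension of the fixed space is subadditive and is bounded by $\ell$. Since $V^c=0$, it follows that $\dim V^{a_0}=r-\ell(a_0)$, and so $X'=V^{a_0}$. Thus the label of $b$ is in $\NC_X$ exactly when $b\in\pi(X^\circ)$. Finally, $\pi$ identifies $X^\circ/C$ with $\pi(X^\circ)$.
\end{proof}

\section{Main Results}

We begin with a Weyl group $W$. For a nilpotent $e$ and $a\in A(e)$, put $Q_{e,a}=\sum_\phi\phi(a)Q_{e,\phi}$. Let $\nu_{e,a}(q)$ be the polynomial that counts $\mathbb F_q$-points on the split form of $Z(e)^\circ$ twisted by $a$. The orthogonality relation for Green functions (\cite[Thm 6.9]{DL}; see \cite{Sh} for this form) states that
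\begin{equation}\label{orth}
\sum_e\frac1{|A(e)|}\sum_{a\in A(e)}\frac{Q_{e,a}(w)\,Q_{e,a}(w')}{\nu_{e,a}(q)}=\frac{|\{y\in W\mid ywy^{-1}=w'\}|}{\det(q-w)}.
\end{equation}
The case $\phi=1$ of the next result is Theorem \ref{main}(a).

\begin{thm}\label{formula}
If $e\in\mathcal O_X$ and $Q_{e,\phi}\ne0$, then
\[ f_{e,\phi}(m;q)=\frac{q^{mr-\dim Z(e)}}{|C|}\sum_{\gamma\in C}\phi(\gamma)\,\chi_m(\gamma;q^{-1}). \]
\end{thm}

\begin{proof}
The first step follows \cite{So}. Multiply \eqref{orth} by $\det(q^m-w)/|W|$ and sum over $w$. The right side becomes $\det(q^m-w')/\det(q-w')$, which is the left side of \eqref{deff} at $w'$. Comparing coefficients gives
\begin{equation}\label{coef}
f_{e,\phi}=\frac1{|A(e)|}\sum_a\frac{\phi(a)}{\nu_{e,a}(q)}\cdot\frac1{|W|}\sum_w\det(q^m-w)\,Q_{e,a}(w).
\end{equation}
Expand $\det(q^m-w)=\sum_i(-1)^iq^{m(r-i)}\tr(w,\wedge^iV)$, and let $\gamma\in C$ be any lift of $a$. By Corollary \ref{ext}, the average over $W$ in \eqref{coef} equals
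\[ q^{mr}\sum_{i,j}(-1)^iq^{j-mi}\tr\big(\gamma,(\wedge^iU)_j\big)=q^{mr}\prod_j\det(1-q^{j-m}\gamma\mid U_j). \]

Next we compute $\nu_{e,a}$. Steinberg's order formula \cite[\S11]{St} says that a connected group of dimension $n$ has $q^n\prod_i(1-\varepsilon_iq^{-n_i})$ points. Here the $n_i$ are the degrees of the basic invariants of its Weyl group, and the $\varepsilon_i$ are the eigenvalues of the twist on them. Combining this with Molien's formula and Lemma \ref{groups}, we get
\[ \frac1{\nu_{e,a}(q)}=\frac{q^{-\dim Z(e)}}{|W(Z^\circ)|}\sum_{\gamma\mapsto a}\frac1{\det(1-q^{-1}\gamma\mid X)}. \]
Substitute both expressions in \eqref{coef} and use $|C|=|A(e)|\,|W(Z^\circ)|$.
\end{proof}

Now let $W$ be any irreducible well-generated group, and let $m=sh+1$. The module $D$ is still free, by the theorem that all restrictions of reflection arrangements are free \cite{HR}. Let $P^j$ be the space of functions on $\NC_X=F/C$ that are restrictions of $C$-invariant polynomials on $X$ of degree at most $j$. The next result contains Theorem \ref{main}(b).

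\begin{thm}\label{filtration}
Every function on $\NC_X$ lies in some $P^j$, each $P^j$ is $\Z/sh$-stable, and
\[ \sum_j\dim(P^j/P^{j-1})\,t^j=K_X(m;t). \]
\end{thm}

\begin{proof}
Stability follows from Proposition \ref{labels}, since scaling preserves degrees. Choose a homogeneous basis $\partial_1,\ldots,\partial_k$ of $D$ whose span is $C$-stable, and hence isomorphic to $U$. Write
\[ \vartheta-u^{m-1}E=\sum_ig_i\partial_i,\qquad R=S[u]/\langle g_1,\ldots,g_k\rangle. \]
The $g_i$ are homogeneous. The ideal is $C$-stable, because the vector field is $C$-invariant.

By Proposition \ref{zeros}, the polynomials $g_1,\ldots,g_k,u$ have no common zero other than the origin. So either they form a regular sequence, or some $g_i$ is a nonzero constant and $R=0$. In both cases $R$ is free of finite rank over $\C[u]$, and $R/\langle u\rangle$ is resolved by the Koszul complex $S\otimes\wedge^\bullet U^*$, with $U_j^*$ placed in degree $m-j$. The graded trace of $\gamma^{-1}$ on $R/\langle u\rangle$ is thus $\chi_m(\gamma;t)$. In particular, $R^C/\langle u\rangle$ has Hilbert series $K_X(m;t)$.

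We claim that $R/\langle u-1\rangle$ is the ring of functions on $F$. Set $u=1$. On $X^\circ$ the $\partial_i$ form a frame, so there the $g_i$ cut out the zero scheme of $\vartheta-E$. By Proposition \ref{zeros}, this is the reduced set $F$. Suppose that all $g_i$ vanish at a point $y$ on a hyperplane $Y$ of the arrangement. Then $y$ is a zero of $\vartheta-E$ with linearization $\sum_idg_i\otimes\partial_i(y)$. The image of this map lies in $Y$, which contradicts nondegeneracy. This proves the claim.

Taking $C$-invariants, $R^C/\langle u-1\rangle$ is the ring of functions on $F/C$, and $P^j$ is the image of $R^C_j$. Lemma \ref{rees} applied to $R^C$ finishes the proof.
\end{proof}

\begin{rem}
For a Weyl group and any very good $m$, there is an invariant vector field of degree $m$ on $V$ that vanishes only at the origin \cite[\S2]{RS}. The Koszul complex of its restriction to $X$ shows that $\chi_m$ is the graded character of a finite-dimensional representation of $C$. By Theorem \ref{formula}, $f_{e,\phi}$ has nonnegative coefficients for $e\in\mathcal O_X$. This was obtained from explicit formulas and tables in \cite[Thm 1.6]{RS}.
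\end{rem}

\begin{question}
The Varchenko--Gelfand filtration is generated by Heaviside functions. Can the spaces $P^j$ be described by comparably explicit functions on noncrossing partitions?
\end{question}

\section{Cyclic Group Actions}

We now read off the character of $\Z/sh$ from the filtration. Throughout, $m=sh+1$ and $\zeta$ is a root of unity whose order $d$ divides $sh$. All elements of order $d$ in $\Z/sh$ generate the same subgroup, so they have the same fixed points.

\begin{proof}[Proof of Theorem \ref{complex}]
The first statement is Theorem \ref{filtration}. By Proposition \ref{labels}, multiplication by $\zeta$ on $F/C$ is the action of an element of order $d$. Pullback by this map acts on $P^j/P^{j-1}$ as the scalar $\zeta^j$, so its trace is $K_X(m;\zeta)$. The trace of a permutation is its number of fixed points.
\end{proof}

For Weyl groups we must still account for the power of $q$ in Theorem \ref{main}(a).

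\begin{lemma}\label{power}
Let $e\in\mathcal O_X$. If $\gamma x=\zeta x$ for some $\gamma\in C$ and $x\in X^\circ$, then $\zeta^{\dim Z(e)-r}=1$.
\end{lemma}

\begin{proof}
Let $\Pi\in S$ be the product, with multiplicities, of the nonzero weights of $T$ on $\Lie Z(e)$. The zero weight space is $\Lie Z_L(e)$, which has dimension $r$. So $\Pi$ has degree $\dim Z(e)-r$. The group $N$ permutes the weights, so $\Pi$ is $C$-invariant. Each factor is the restriction of a root, so $\Pi(x)\ne0$. Now compare $\Pi(\gamma x)$ with $\Pi(\zeta x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Since $\zeta^m=\zeta$, part (a) gives
\[ \Krew(X,m;\zeta)=\zeta^{r-\dim Z(e)}K_X(m;\zeta^{-1}). \]
By Theorem \ref{complex}, the second factor is the required number of fixed points. If it is zero, we are done. Otherwise $\zeta$ fixes a point of $F/C$, and the first factor is $1$ by Lemma \ref{power}.
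\end{proof}

In the examples, $[n]_t=(1-t^n)/(1-t)$.

\begin{example}
In type $D_4$, let $X=\{x_1=x_2=x_3\}$. The arrangement has three lines, $U$ lies in degrees $1$ and $2$, and $C=\{\pm1\}$. Hence $K_X(m;t)$ is the even part of $[m-1]_t[m-2]_t$. The orbit $\mathcal O_X$ has Jordan type $(3,3,1,1)$ and $\dim Z(e)=10$. For $m=7$,
\begin{align*}
K_X(7;t)&=1+3t^2+5t^4+4t^6+2t^8,\\
\Krew(X,7;q)&=2q^{10}+4q^{12}+5q^{14}+3q^{16}+q^{18},
\end{align*}
in agreement with \cite[Thm 1.5]{RS}. The coefficients are not symmetric, so the reversal in Theorem \ref{main}(a) is necessary.
\end{example}

\begin{example}
In type $E_6$, let $W_X$ have type $D_4$. Then $C=S_3$, the arrangement consists of its three mirrors, and $\dim Z(e)=18$. We get
\[ \Krew(X,m;q)=q^{4m-10}\,\frac{[m-1]_q[m-2]_q}{[2]_q[3]_q},\qquad m=12s+1. \]
So $\NC_X$ has $2s(12s-1)$ elements. An element of order $2$ fixes $6s$ of them, an element of order $3$ fixes $4s$, and an element of larger order fixes none. When $s=1$, the orbits have sizes $12$, $6$ and $4$.
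\end{example}

\begin{example}
Let $X$ be a mirror of the noncrystallographic group $H_3$. The arrangement has six lines, and $C$ is generated by two commuting reflections. It acts trivially on $U$, which lies in degrees $1$ and $5$. Therefore
\[ K_X(10s+1;t)=[5s]_{t^2}\,[5s-2]_{t^2}. \]
When $s=1$, this says that the fifteen reflections form three orbits of size five under conjugation by $c$.
\end{example}

\begin{thebibliography}{GKM}

\bibitem[Ar]{Ar} D. Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. 202 (2009).

\bibitem[ARR]{ARR} D. Armstrong, V. Reiner and B. Rhoades, \emph{Parking spaces}, Adv. Math. 269 (2015).

\bibitem[AR]{AR} C. Athanasiadis and V. Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. 18 (2004).

\bibitem[Be]{Be} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

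\bibitem[BR]{BR} D. Bessis and V. Reiner, \emph{Cyclic sieving of noncrossing partitions for complex reflection groups}, Ann. Comb. 15 (2011).

\bibitem[Br]{Br} A. Broer, \emph{Lectures on decomposition classes}, in Representation Theories and Algebraic Geometry, Kluwer, 1998.

\bibitem[Ca]{Ca} J. Carrell, \emph{Orbits of the Weyl group and a theorem of DeConcini and Procesi}, Compositio Math. 60 (1986).

\bibitem[DLP]{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[Dg]{Dg} J. M. Douglass, \emph{The adjoint representation of a reductive group and hyperplane arrangements}, Represent. Theory 3 (1999).

\bibitem[Do1]{Do1} T. Douvropoulos, \emph{Lyashko--Looijenga morphisms and primitive factorizations of Coxeter elements}, arXiv:1808.10395.

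\bibitem[Do2]{Do2} T. Douvropoulos, \emph{Parking space conjectures}, report, University of Minnesota.

\bibitem[Du]{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{On the spectrum of the equivariant cohomology ring}, Canad. J. Math. 62 (2010).

\bibitem[HR]{HR} T. Hoge and G. R\"ohrle, \emph{Reflection arrangements are hereditarily free}, Tohoku Math. J. 65 (2013).

\bibitem[KM]{KM} C. Krattenthaler and T. W. M\"uller, \emph{Cyclic sieving for generalised non-crossing partitions associated with complex reflection groups of exceptional type}, arXiv:1001.0028.

\bibitem[KP]{KP} S. Kumar and C. Procesi, \emph{An algebro-geometric realization of equivariant cohomology of some Springer fibers}, J. Algebra 368 (2012).

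\bibitem[LS]{LS} G. Lehrer and T. Shoji, \emph{On flag varieties, hyperplane complements and Springer representations of Weyl groups}, J. Austral. Math. Soc. Ser. A 49 (1990).

\bibitem[Mo]{Mo} D. Moseley, \emph{Equivariant cohomology and the Varchenko--Gelfand filtration}, arXiv:1110.5369.

\bibitem[RS]{RS} V. Reiner and E. Sommers, \emph{Weyl group $q$-Kreweras numbers and cyclic sieving}, Ann. Comb. 22 (2018); numbering as in arXiv:1605.09172.

\bibitem[Rh]{Rh} B. Rhoades, \emph{Parking structures: Fuss analogs}, J. Algebraic Combin. 40 (2014).

\bibitem[Sh]{Sh} T. Shoji, \emph{Green functions of reductive groups over a finite field}, Proc. Sympos. Pure Math. 47, Amer. Math. Soc., 1987.

\bibitem[So]{So} E. Sommers, \emph{Exterior powers of the reflection representation in Springer theory}, Transform. Groups 16 (2011).

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

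\end{thebibliography}

\end{document}
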